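\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{On the position of a simple-minded system in a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

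\begin{document}

\begin{abstract}
We determine all the ways in which a simple-minded system $\cS$ of a self-injective artin algebra and its syzygy $\Omega\cS$ can meet a tube of rank $n$. The possibilities are parametrised by the subsets of $\bZ/2n\bZ$ with fewer than $n$ elements, and each of them occurs. In particular, for $1\leq l\leq n$, at most $n-l$ modules of $\cS\cup\Omega\cS$ in the tube have quasi-length at least $l$. This contains two theorems of Chan, Liu and Zhang and an inequality of Malicki and Skowro\'nski. The classification is proved for $w$-simple-minded systems, for every $w\geq1$, in Hom-finite Krull-Schmidt triangulated categories with Serre duality.
\end{abstract}

\maketitle

\section{Statements of the main results}

Throughout, $k$ is a commutative artin ring with Matlis duality $D$, and $\cT$ is a $k$-linear Krull-Schmidt triangulated category whose Hom-modules have finite length. We assume that $\cT$ has a Serre functor, that is, an auto-equivalence $\bS$ with natural isomorphisms $\Hom(M,N)\cong D\Hom(N,\bS M)$. Then $\cT$ has Auslander-Reiten triangles, with translation $\tau=\bS[-1]$ (see \cite[I.2]{RV}, where the argument is written over a field). Objects are considered up to isomorphism. The main example is the stable category $\stmod A$ of a self-injective artin algebra, in which $[1]=\Omega^{-1}$ and $\bS=\nu\Omega$ for the Nakayama functor $\nu$.

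\begin{Def}[\cite{KL,Dugas,CS2,CSP}]\label{sms}
Let $w\geq1$. A set $\cS$ of objects of $\cT$ is a \emph{$w$-simple-minded system} (\emph{$w$-sms}) if
\begin{enumerate}[(1)]
\item each $\End(S)$ with $S\in\cS$ is a division ring, and $\Hom(S,S')=0$ for distinct $S,S'\in\cS$;
\item $\Hom(S[i],S')=0$ for all $S,S'\in\cS$ and $0<i<w$;
\item $\cT$ is the extension closure of $\cS\cup\cS[1]\cup\dots\cup\cS[w-1]$.
\end{enumerate}
\end{Def}

A $1$-sms is just called an \emph{sms}. This is the notion of Koenig and Liu in the form given by Dugas, and its model is the set of non-projective simple modules in $\stmod A$. We do not require $\cS$ to be finite.

A \emph{tube of rank $n$} is a component $\cC$ of the Auslander-Reiten quiver of $\cT$ of the form $\bZ A_\infty/\langle\tau^n\rangle$, with trivial valuation. In $\stmod A$ these are the stable parts of the stably quasi-serial components of \cite{EK}. An object $X$ at the mouth of $\cC$ is \emph{quasi-simple}, and we write
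\[
X=X(1)\to X(2)\to X(3)\to\cdots
\]
for the sectional path starting at $X$. The objects of \emph{quasi-length} $l$ are the $\tau^{-a}X(l)$ with $a\in\bZ/n\bZ$. Let $\cC_{\geq l}$ be the set of objects of $\cC$ of quasi-length at least $l$.

Malicki and Skowro\'nski \cite{MS} showed that a stably quasi-serial component of rank $n$ contains at most $n-1$ modules that are simple or projective; algebras attaining this bound are studied in \cite{JKS}. For an arbitrary sms $\cS$ of a self-injective algebra over an algebraically closed field, Chan, Liu and Zhang \cite[Theorems 1.3 and 1.5]{CLZ} proved that
\begin{equation}\label{old}
|\cS\cap\cC|\leq n-1\qquad\text{and}\qquad \cS\cap\cC_{\geq n}=\emptyset .
\end{equation}
Their work has since been applied to domestic Brauer graph algebras \cite{Zhang}. Our aim is to replace these restrictions by conditions that are both necessary and sufficient.

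Put $q=w+1$. An \emph{arc of height $l\geq1$} is an interval of integers $[u,u+ql-1]$. Its \emph{interior} is obtained by removing the two endpoints.

\begin{Def}\label{diagram}
A \emph{$(w,n)$-diagram} is a set $\cD$ of arcs, invariant under translation by $qn$, such that
\begin{enumerate}
\item[(D1)] two distinct arcs of $\cD$ are disjoint, or one lies in the interior of the other;
\item[(D2)] an arc of $\cD$ of height $l$ contains exactly $l$ arcs of $\cD$, itself included;
\item[(D3)] some integer lies in no arc of $\cD$.
\end{enumerate}
\end{Def}

Diagrams are easy to list. By Lemma \ref{count} below, taking left endpoints identifies them with the subsets of $\bZ/qn\bZ$ having fewer than $n$ elements.

To a $w$-sms $\cS$ and a quasi-simple $X\in\cC$ we attach the set of arcs
\[
\cD(\cS,X):=\{\,[u,u+ql-1]\mid u\in\bZ,\ l\geq1,\ X(l)[u]\in\cS\,\}.
\]
We will see in \eqref{dictionary} that it records the intersection of $\cC$ with every shift of $\cS$.

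\begin{Thm}\label{main1}
Let $\cS$ be a $w$-sms of $\cT$, and let $X$ be a quasi-simple in a tube $\cC$ of rank $n$. Then $\cD(\cS,X)$ is a $(w,n)$-diagram. Moreover,
\[
\sum_{j=0}^{w}|\cS[-j]\cap\cC_{\geq l}|\leq n-l\qquad\text{for all }1\leq l\leq n.
\]
\end{Thm}

For an sms of a self-injective artin algebra, the inequality reads
\begin{equation}\label{new}
|\cS\cap\cC_{\geq l}|+|\Omega\cS\cap\cC_{\geq l}|\leq n-l .
\end{equation}
Dropping the second term and taking $l=1$ and $l=n$ gives \eqref{old}. When $\cS$ consists of the simple modules, $\Omega\cS$ consists of the radicals of the indecomposable projectives, so the case $l=1$ is the inequality of \cite{MS}.

The second theorem says that there are no further restrictions.

\begin{Thm}\label{main2}
Let $k$ be an algebraically closed field. Every $(w,n)$-diagram is equal to $\cD(\cS,X)$ for some $\cT$, some $w$-sms $\cS$ of $\cT$, and some quasi-simple $X$ in a tube of rank $n$. For $w=1$, one can take $\cS$ to be the set of simple modules in the stable category of a symmetric special biserial algebra.
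\end{Thm}

\begin{Rem}
Thus exactly $\sum_{c<n}\binom{qn}{c}$ configurations occur. The diagram with left endpoints $0,1,\dots,n-2$ modulo $qn$ consists of nested arcs of heights $n-1,\dots,1$ and their translates. It gives equality in Theorem \ref{main1} for all $l$ at once. Note that $\cT$ varies in Theorem \ref{main2}; we do not determine which diagrams occur over a prescribed algebra (but see Remark \ref{one-algebra}).
\end{Rem}

\begin{Rem}
Non-crossing arcs go back to Riedtmann's configurations of tree class $A_n$ \cite{Riedtmann}. For general $w$ they were used by Coelho Sim\~oes \cite{CS1,CS2} in categories generated by a spherical object. The fact that a simple module away from the mouth forces projective modules into its wing appears in Kawata's work on group algebras \cite{Kawata}. For Brauer graph algebras, Duffield \cite{Duffield} determined which simple and projective modules lie in tubes.

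Recently Fushimi \cite{Fushimi} reconstructed algebraic triangulated categories with a finite $w$-sms from self-injective dg algebras. A realisation of this kind offers a way to transfer statements about simple modules, such as the inequality of \cite{MS}, to sms's. Our proof uses neither \cite{MS} nor an enhancement of $\cT$. To our knowledge, the classification is new even for simple modules.
\end{Rem}

Section \ref{sec:strategy} explains the method and derives some consequences, including a description of all possible sets $\cS\cap\cC$. Section \ref{sec:reminders} collects background material. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:first} and \ref{sec:second}.

\section{Strategy and consequences}\label{sec:strategy}

Until the end of Section \ref{sec:first}, we fix $\cS$, $\cC$ and $X$ as in Theorem \ref{main1}. For classes of objects $\mathcal A$ and $\mathcal B$, let $\mathcal A*\mathcal B$ consist of the objects $M$ that fit into a triangle $M'\to M\to M''\to M'[1]$ with $M'\in\mathcal A$ and $M''\in\mathcal B$. This operation is associative. We call $M'$ the \emph{cocone} of $M\to M''$.

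\subsection{Strategy of proof}
The first step is to show that $\cS$ has a symmetry. Put $G=\bS[w]=\tau[q]$. For $w=1$ and $\cT=\stmod A$, this is the Nakayama functor.

\begin{Prop}\label{nakayama}
We have $G\cS=\cS$.
\end{Prop}

For representation-finite self-injective algebras this is part of \cite[Theorem 3.1]{GLYZ}. We prove it in general in Section \ref{sec:first}. Since $\tau^{-a}M\cong G^{-a}M[qa]$, it gives
\begin{equation}\label{dictionary}
\tau^{-a}X(l)\in\cS[-j]\iff[\,qa+j,\ q(a+l)+j-1\,]\in\cD(\cS,X).
\end{equation}
Hence $\cD(\cS,X)$ is invariant under translation by $qn$. Its arcs modulo $qn$ correspond to the pairs $(j,M)$ with $0\leq j\leq w$ and $M\in\cS[-j]\cap\cC$, and height corresponds to quasi-length.

The second step is a count with the function
\[
t(M):=\sum_{S\in\cS}\dim_{\End(S)}\Hom(M,S),
\]
which plays the role of the length of the top. As in \cite[Section 2]{EK}, such a function is additive on all meshes apart from those singled out by $\cS$. For an arc with corresponding object $S\in\cS$, we write the number $t(S)+\dots+t(S[w])=2$ as a sum of non-negative contributions from the points of the arc. The endpoints already contribute $2$, and the vanishing of all other contributions leads to (D1) and (D2).

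Finally, (D3) is proved by an infinite descent, following the idea of \cite[Proposition 2.1]{CLZ}. The tool is a variant of \cite[Lemma 2.6]{Dugas}.

\begin{Lem}\label{descent}
Let $\cU$ be a class of objects with $\Hom(\cU,\cS)=0$. Put $\cU_0=\cU$ and $\cU_r=\cU_{r-1}*\cS$. If $M\in\cU_r$ and $f\colon M\to S$ is non-zero with $S\in\cS$, then $r\geq1$ and the cocone of $f$ lies in $\cU_{r-1}$.
\end{Lem}
\begin{proof}
Clearly $r\geq1$, so there is a triangle $M'\xrightarrow{a}M\xrightarrow{b}S'\to M'[1]$ with $M'\in\cU_{r-1}$ and $S'\in\cS$. If $fa=0$, then $f=gb$ for a non-zero, hence invertible, map $g\colon S'\to S$, and the cocone of $f$ is $M'$. Otherwise the cocone of $fa$ lies in $\cU_{r-2}$ by induction. By the octahedral axiom, the cocone of $f$ then lies in $\cU_{r-2}*\{S'\}$.
\end{proof}

\subsection{Counting diagrams}
Consider a set of arcs satisfying (D1). An integer lying in none of them is an \emph{outer point}. The \emph{children} of an arc $I$ are the maximal arcs properly contained in $I$. The \emph{gaps} of $I$ are its interior points that lie in no child. If $I$ has height $l$ and its children have heights $l_1,\dots,l_s$, then the number of gaps is
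\begin{equation}\label{gaps}
q(l-l_1-\dots-l_s)-2 .
\end{equation}
By induction on the height, (D2) holds if and only if $l=1+l_1+\dots+l_s$ for every arc, that is, if and only if every arc has exactly $w-1$ gaps.

\begin{Lem}\label{count}
\begin{enumerate}[(i)]
\item Taking left endpoints is a bijection from the $(w,n)$-diagrams to the subsets $U\subseteq\bZ/qn\bZ$ with $|U|<n$. The diagram corresponding to $U$ has $q(n-|U|)$ outer points modulo $qn$.
\item For $1\leq l\leq n$, a $(w,n)$-diagram has at most $n-l$ arcs of height at least $l$, counted modulo $qn$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Given $U$, assign weight $w$ to the integers whose class lies in $U$, and weight $-1$ to the others. The weight of an interval is the sum of the weights of its points.

Suppose that $U$ comes from a diagram. By (D1) and (D2), each arc has weight $0$. A non-empty proper initial segment of an arc consists of the left endpoint, some children, at most $w-1$ gaps, and possibly a proper initial segment of a child. By induction it has positive weight. Thus the arc starting at $u$ is the shortest interval of weight $0$ starting at $u$, and $U$ determines the diagram. An interval of $qn$ integers starting at an outer point is a disjoint union of arcs and outer points. Its weight is $q|U|-qn$, so it contains $q(n-|U|)$ outer points. In particular $|U|<n$.

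Conversely, let $|U|<n$ and let $u$ have weight $w$. As $v$ grows, the weight of $[u,v]$ starts at $w$, drops by at most one at each step, and tends to $-\infty$. Let $I_u=[u,v]$ be the first such interval of weight $0$. If it contains $l$ points of weight $w$, then it has $ql$ points. If $u'\neq u$ is one of these $l$ points, then $[u',v]$ has negative weight, so $I_{u'}$ ends before $v$. Hence the arcs $I_u$ satisfy (D1) and (D2). Their lengths are bounded, by periodicity. If they covered $\bZ$, the maximal ones would tile $\bZ$, and the weights of all intervals would be bounded. This is not the case, so (D3) holds.

(ii) Suppose that there is an arc of height at least $l$, and choose one of minimal height. It properly contains at least $l-1$ arcs, all of height less than $l$. They are distinct modulo $qn$, since an arc has fewer than $qn$ points by (D3). At most $(n-1)-(l-1)$ classes of arcs remain.
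\end{proof}

\subsection{Consequences of the main results}
The \emph{wing} of $\tau^{-a}X(l)$ consists of the objects $\tau^{-c}X(h)$ with $h\geq 1$, $a\leq c$ and $c+h\leq a+l$. Its \emph{interior} is defined by making the last two inequalities strict.

\begin{Cor}\label{subsets}
Fix $w\geq1$. A set $\mathcal X$ of vertices of $\bZ A_\infty/\langle\tau^n\rangle$ occurs as the intersection of a $w$-sms with a tube if and only if
\begin{enumerate}[(a)]
\item some quasi-simple lies in the wing of no member of $\mathcal X$, and
\item any two distinct members of $\mathcal X$ have disjoint wings, or one of them lies in the interior of the wing of the other.
\end{enumerate}
In particular, for $n\geq2$ the whole of $\cS\cap\cC$ lies in the wing of a single object of quasi-length $n-1$.
\end{Cor}
\begin{proof}
Represent $\tau^{-a}X(l)$ by the arc $[qa,q(a+l)-1]$ and its translates by $qn\bZ$. This arc is the union of the blocks $[qc,qc+w]$ with $a\leq c<a+l$, which represent the quasi-simples in the wing. So (a) and (b) say that the arcs representing $\mathcal X$ satisfy (D3) and (D1). Necessity now follows from Theorem \ref{main1} and \eqref{dictionary}.

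Conversely, for each of these arcs $I=[qa,q(a+l)-1]$, let $a=c_0<\dots<c_r=a+l-1$ be the indices of the blocks of $I$ that lie in no smaller arc. Add the arcs $[qc_i+1,qc_{i+1}]$ for $0\leq i<r$. Conditions (D1) and (D3) are preserved. The added arcs become the children of $I$, and their heights sum to $l-1$. The children of $[qc_i+1,qc_{i+1}]$ tile the $c_{i+1}-c_i-1$ blocks with indices strictly between $c_i$ and $c_{i+1}$. Hence (D2) holds. No added arc starts at a multiple of $q$, so Theorem \ref{main2} and \eqref{dictionary} give a $w$-sms meeting a tube exactly in $\mathcal X$.
\end{proof}

For example, in a tube of rank $3$ no sms contains both $X(2)$ and $\tau^{-2}X$, although \eqref{old} allows this.

\begin{Cor}
\begin{enumerate}[(i)]
\item If $S\in\cS\cap\cC$ has quasi-length $l$, then its wing contains exactly $l$ objects of $\cS\cup\cS[-1]\cup\dots\cup\cS[-w]$.
\item If $|\cS\cap\cC|=n-1$, then $\cS\cap\cC$ consists of quasi-simples.
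\end{enumerate}
\end{Cor}
\begin{proof}
(i) An arc meets its translates by $1,\dots,w$. So by (D1) the sets $\cS[-j]\cap\cC$, $0\leq j\leq w$, are pairwise disjoint. We may assume $S=X(l)$, with arc $I=[0,ql-1]$. Under \eqref{dictionary}, an arc contained in $I$ gives an object in the wing. Conversely, an object of $\cS[-j]$ in the wing gives an arc starting in $I$, which is contained in $I$ by (D1). Now apply (D2).

(ii) An arc $[qa,v]$ of height at least $2$ has a child. As there are only $w-1$ gaps, its first child starts at $qa+j$ with $1\leq j\leq w$. Then $\cS[-j]\cap\cC\neq\emptyset$, and Theorem \ref{main1} gives $|\cS\cap\cC|\leq n-2$.
\end{proof}

\begin{Cor}
Let $w=1$ and suppose that $\cC[1]=\cC$. Then $|\cS\cap\cC|$ is less than $n/2$ and is divisible by the largest power of $2$ dividing $n$. In particular, $\cS\cap\cC=\emptyset$ if $n$ is a power of $2$.
\end{Cor}
\begin{proof}
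Let $U\subseteq\bZ/2n\bZ$ be the set of left endpoints. Then $n>|U|=|\cS\cap\cC|+|\cS[-1]\cap\cC|=2|\cS\cap\cC|$. There is an integer $d$ with $X(l)[1]\cong\tau^{-d}X(l)$ for all $l$. By \eqref{dictionary}, $U$ is a union of cosets of the subgroup generated by $2d-1$, and this subgroup has odd index.
\end{proof}

\section{Reminders on tubes and extension closures}\label{sec:reminders}

With the convention $X(0)=0$, the Auslander-Reiten triangles in $\cC$ have the form
\begin{equation}\label{AR}
X(l)\to X(l+1)\oplus\tau^{-1}X(l-1)\to\tau^{-1}X(l)\to X(l)[1].
\end{equation}
For stable module categories, the next lemma is in \cite[2.3]{EK}. We include the argument because our setting is more general.

\begin{Lem}\label{triangles}
For every quasi-simple $Y\in\cC$ and all $l,r\geq1$, there is a triangle
\[
Y(l)\to Y(l+r)\to\tau^{-l}Y(r)\to Y(l)[1].
\]
None of its three maps is zero or invertible.
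\end{Lem}
\begin{proof}
A square with sides $f\colon L\to M$, $a\colon L\to L'$, $b\colon M\to M'$, $f'\colon L'\to M'$ is homotopy cartesian if $(f,a)^t$ and $(b,-f')$ are the first two maps of a triangle. Such squares can be pasted. Indeed, let a second one have sides $g\colon M\to N$, $b$, $c\colon N\to N'$, $g'\colon M'\to N'$, and consider
\[
\varphi=\begin{pmatrix}f&1\\0&g\\a&0\end{pmatrix}\colon L\oplus M\to M\oplus N\oplus L'.
\]
The octahedral axiom, applied to $\varphi$ and the inclusion of $L$, shows that $\varphi$ and $(-g'b,c,g'f')$ begin a triangle. Splitting off the identity of $M$ shows that the composite square is homotopy cartesian.

Put $Y_{i,j}=\tau^{-i}Y(j-i)$ for $0\leq i\leq l\leq j\leq l+r$. Choose irreducible maps $Y_{0,j}\to Y_{0,j+1}$ and $Y_{i,l}\to Y_{i+1,l}$, except that the map to $Y_{l,l}=0$ is zero. Irreducible maps from $Y_{i,j}$ to the non-isomorphic objects $Y_{i,j+1}$ and $Y_{i+1,j}$ together form a minimal left almost split map. Completing it to an Auslander-Reiten triangle gives irreducible maps into $Y_{i+1,j+1}$. In this way we fill the rectangle inductively with homotopy cartesian squares. Pasting them gives the required triangle, since $Y_{l,l}=0$.

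If a map in a triangle is zero or invertible, then one of the terms is decomposable or zero. Here all three terms are indecomposable.
\end{proof}

Let $\cH$ be the extension closure of $\cS$. For $M\in\cH$, let $\ell(M)$ be the least $r$ such that $M\in\cS*\dots*\cS$ with $r$ factors, where $\ell(0)=0$. The following facts are due to Dugas \cite{Dugas} and to Coelho Sim\~oes and Pauksztello \cite{CSP}.

\begin{Lem}\label{closure}
\begin{enumerate}[(i)]
\item Let $M\in\cH$ and $S\in\cS$. The cocone of a non-zero map $M\to S$ and the cone of a non-zero map $S\to M$ lie in $\cH$ and have length $\ell(M)-1$.
\item $\cH$ is closed under direct summands.
\item $\cT=\cH[w-1]*\dots*\cH[1]*\cH$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Lemma \ref{descent} with $\cU=\{0\}$ shows that the cocone $N$ satisfies $\ell(N)\leq\ell(M)-1$. The reverse inequality holds because $M\in\{N\}*\cS$. The second statement is dual.

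(ii) Let $0\neq M\oplus M'\in\cH$. Every non-zero object of $\cH$ has a non-zero map to a member of $\cS$, so we may assume that there is a non-zero $f\colon M\to S$, with cocone $N$. By (i), $N\oplus M'$ lies in $\cH$ and is shorter. By induction $N,M'\in\cH$, and so $M\in\cH$.

(iii) For $0\leq i<j<w$ and $S,S'\in\cS$, any map $S'[j]\to S[i+1]$ is zero or invertible. So an object of $\{S[i]\}*\{S'[j]\}$ is $S[i]\oplus S'[j]$ or $0$. In an iterated extension, two adjacent factors in the wrong order can therefore be swapped or cancelled.
\end{proof}

By (iii), every $M\in\cT$ lies in some $\cU_r$, in the notation of Lemma \ref{descent}, where
\begin{equation}\label{perp}
\cU=\{N\in\cT\mid\Hom(N,\cS)=0\}.
\end{equation}
In particular $t(M)\leq r$ is finite.

\section{Proving Theorem \ref{main1}}\label{sec:first}

We begin with the symmetry of $\cS$.

\begin{proof}[Proof of Proposition \ref{nakayama}]
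\underline{Case $w=1$}: Here $\cH=\cT$. Call a map $f\colon M\to N$ \emph{dominant} if $\Hom(f,S)$ is injective for all $S\in\cS$. We claim that the cocone of a dominant map has length $\ell(M)-\ell(N)$.

We use induction on $\ell(N)$, the case $N=0$ being clear. Choose a non-zero $g\colon N\to S_0$ with $S_0\in\cS$. Then $gf\neq0$. By Lemma \ref{closure}(i), the cocones $M'$ of $gf$ and $N'$ of $g$ have lengths $\ell(M)-1$ and $\ell(N)-1$. The octahedral axiom gives a map $f'\colon M'\to N'$ with the same cocone as $f$, such that $(f',f,1_{S_0})$ is a morphism of triangles. For $S\in\cS$, we obtain a morphism from the exact sequence
\[
\Hom(S_0,S)\to\Hom(N,S)\to\Hom(N',S)\to\Hom(S_0[-1],S)
\]
to the corresponding sequence for $M$ and $M'$. It is the identity on the outer terms and is injective on the second term. By the four lemma $f'$ is dominant, and the claim follows.

Now let $S\in\cS$. Only finitely many $S'\in\cS$ receive a non-zero map from $S[1]$. For each non-zero $g\colon S[1]\to S'$, Serre duality provides $h\colon\bS^{-1}S'\to S[1]$ with $gh\neq0$. Taking generators of the $k$-modules $\Hom(\bS^{-1}S',S[1])$ as components, we get a dominant map $f\colon M\to S[1]$, where $M$ is a finite direct sum of objects of $\bS^{-1}\cS$. In the triangle
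\[
S\xrightarrow{e}L\to M\xrightarrow{f}S[1]
\]
we have $\ell(L)\leq\ell(M)$ by the claim. If $e\neq0$, then Lemma \ref{closure}(i) gives $\ell(M)=\ell(L)-1$, which is absurd. So $e=0$, and $S[1]$ is a direct summand of $M$. Hence $GS=\bS S[1]\in\cS$. The same argument in $\cT^{\mathrm{op}}$ gives $G^{-1}S\in\cS$.

\underline{Case $w\geq2$}: For $N\in\cH$ and $0<i<w$, Serre duality and Definition \ref{sms}(2) give
\[
\Hom(\cH[i],GN)=0=\Hom(G^{-1}N,\cH[-i]).
\]
By Lemma \ref{closure}(iii) and its shift by $1-w$, both $GN$ and $G^{-1}N$ are direct summands of objects of $\cH$. Thus $G$ restricts to an auto-equivalence of $\cH$.

It remains to characterise $\cS$ inside the additive category $\cH$. We claim that a non-zero $N\in\cH$ lies in $\cS$ if and only if every non-zero map in $\cH$ with source $N$ is a monomorphism. If $N\in\cS$, then the cone of such a map lies in $\cH$, and the map is a monomorphism because $\Hom(\cH,\cH[-1])=0$. Conversely, choose a non-zero $f\colon N\to S$ with $S\in\cS$. Its cocone $N'$ lies in $\cH$. If $f$ is a monomorphism, then $N'\to N$ is zero, so $f$ splits and $N\cong S$.
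\end{proof}

For an object $M$, put $\beta(M)=1$ if $M\in\cS$, and $\beta(M)=0$ otherwise.

\begin{Lem}\label{top}
\begin{enumerate}[(i)]
\item $t(\tau^{-1}M)=t(M[q])$ for all $M$.
\item $\sum_{i=0}^{w}t(S[i])=2$ for $S\in\cS$.
\item If $t(M[i])=0$ for all $0\leq i<w$, then $M=0$.
\item For an Auslander-Reiten triangle $M\xrightarrow{a}E\to N\to M[1]$, we have
\[
t(M)+t(N)-t(E)=\beta(M)+\beta(M[1]).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) holds because $t$ is $G$-invariant. For (ii), we have $t(S)=1$ and $t(S[i])=0$ for $0<i<w$. Also $\Hom(S[w],S')\cong D\Hom(S',GS)$ vanishes unless $S'\cong GS$, and then it has the same $k$-length as $\End(S')$. So $t(S[w])=1$. Part (iii) follows from Definition \ref{sms}(3), shifted by $1-w$.

For (iv), consider the exact sequence
\[
0\to K\to\Hom(N,S)\to\Hom(E,S)\to\Hom(M,S)\to Q\to0,
\]
where $Q$ and $K$ are the cokernels of $\Hom(a,S)$ and $\Hom(a[1],S)$. Since $a$ is left almost split, $Q$ has dimension one over $\End(S)$ if $M\cong S$, and is zero otherwise. The same applies to $K$ and $M[1]$.
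\end{proof}

For the rest of this section, ``arc'' means an arc of $\cD(\cS,X)$. For $z\in\bZ$, put $m(z)=t(X[z])$, and let $d(z)$ be the number of arcs having $z$ as an endpoint. For an interval $W$, let $d_W(z)$ be the number of those that are contained in $W$.

\begin{Lem}\label{degree}
We have $m(z)\geq d(z)$ for all $z\in\bZ$.
\end{Lem}
\begin{proof}
An arc of height $l$ starting at $z$ gives the object $X(l)[z]\in\cS$. It receives a non-zero map from $X[z]$, by Lemma \ref{triangles} if $l>1$. An arc of height $r$ ending at $z$ gives the object
\[
G^rX(r)[z-qr+1]\cong\tau^rX(r)[z+1]\in\cS .
\]
For every $l\geq1$, Lemma \ref{triangles} with $Y=\tau^rX$ provides a map
\[
X(l)[z]\to\tau^rX(r)[z+1]
\]
that is neither zero nor invertible. The case $l=1$ shows that objects of the second kind also receive a non-zero map from $X[z]$. Since members of $\cS$ have division rings as endomorphism rings, the general case shows that no object is of both kinds (compare the proof of \cite[Lemma 5.4]{CLZ}). Objects of the same kind are distinguished by their quasi-lengths. So $X[z]$ maps non-trivially to at least $d(z)$ members of $\cS$.
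\end{proof}

\begin{Lem}\label{formula}
Let $u\in\bZ$ and $l\geq1$, and put $W=W(u,l):=[u,u+q(l-1)]$. Then
\[
t(X(l)[u])=\sum_{\substack{z\in W\\ z\equiv u\ (\mathrm{mod}\ q)}}\bigl(m(z)-d_W(z)\bigr).
\]
\end{Lem}
\begin{proof}
Write $t(u,l)$ for the left-hand side. Let $N(u,l)$ be the number of arcs contained in $W(u,l)$ that have an endpoint congruent to $u$ modulo $q$. The two endpoints of an arc are incongruent, so the assertion is
\[
t(u,l)=\sum_{i=0}^{l-1}m(u+qi)-N(u,l).
\]
This is clear for $l=1$, and also for $l=0$ if we put $W(u,0)=\emptyset$. By \eqref{AR} and Lemma \ref{top},
\[
t(u,l+1)=t(u,l)+t(u+q,l)-t(u+q,l-1)-b,
\]
where $b=\beta(X(l)[u])+\beta(X(l)[u+1])$. On the other hand, $W(u,l)\cap W(u+q,l)=W(u+q,l-1)$. An arc counted by $N(u,l+1)$ that lies in neither $W(u,l)$ nor $W(u+q,l)$ must be $[u,u+ql-1]$ or $[u+1,u+ql]$. Hence
\[
N(u,l+1)=N(u,l)+N(u+q,l)-N(u+q,l-1)+b,
\]
and the assertion follows by induction on $l$.
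\end{proof}

We now apply this formula to the shifts of a member of $\cS$.

\begin{Lem}\label{D1}
The set $\cD(\cS,X)$ satisfies {\rm(D1)}. Moreover, $m(z)=d(z)\leq1$ for every $z$ lying in an arc.
\end{Lem}
\begin{proof}
Let $I=[u,v]$ be an arc of height $l$. For $0\leq i\leq w$, the interval $W_i=W(u+i,l)=[u+i,v-w+i]$ is a proper subset of $I$, and it contains all points of $I$ congruent to $u+i$. For $z\in I$, let $i(z)\in\{0,\dots,w\}$ be the residue of $z-u$ modulo $q$. Lemmas \ref{top}(ii) and \ref{formula} give
\[
2=\sum_{z\in I}\bigl(m(z)-d(z)\bigr)+\sum_{z\in I}\bigl(d(z)-d_{W_{i(z)}}(z)\bigr).
\]
All terms are non-negative by Lemma \ref{degree}. The arc $I$ lies in no $W_i$, so it contributes $1$ to the second sum at each of $u$ and $v$. There can be no other contribution. Therefore $m(z)=d(z)$ on $I$, and every arc with an endpoint in $I$ is contained in $I$.

If two arcs meet, then one of them has an endpoint in the other, so they are nested. If they share an endpoint, then each contains the other. This proves (D1) and $d(z)\leq1$.
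\end{proof}

\begin{Lem}\label{D2}
The set $\cD(\cS,X)$ satisfies {\rm(D2)}.
\end{Lem}
\begin{proof}
By \eqref{gaps}, the number of gaps of an arc $I$ is congruent to $w-1$ modulo $q$. So it suffices to show that $I$ has fewer than $w$ gaps. Suppose not, and let $z_1<\dots<z_w$ be its first $w$ gaps. The points between consecutive gaps are tiled by children of $I$. Thus $z_w-z_1=w-1+q(r-1)$ for some $r\geq1$.

Fix $0\leq i<w$ and put
\[
W=W(z_1+i,r)=[\,z_1+i,\ z_w-(w-1-i)\,].
\]
Let $z\in W$ be congruent to $z_1+i$, and let $J$ be an arc with endpoint $z$. By (D1), $J$ is properly contained in $I$. It therefore contains no gap of $I$, and so $J\subseteq[z_1,z_w]$. Hence $J$ extends beyond either end of $W$ by at most $w-1$ points.

Both ends of $W$ are congruent to $z$. The left endpoint of $J$ is congruent to $z$ or $z+1$, and its right endpoint to $z-1$ or $z$. So if $J$ extended beyond an end of $W$, it would do so by at least $q-1=w$ points. We conclude that $J\subseteq W$.

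Thus $d_W(z)=d(z)=m(z)$ for all such $z$. By Lemma \ref{formula}, $t(X(r)[z_1+i])=0$ for all $0\leq i<w$. This contradicts Lemma \ref{top}(iii).
\end{proof}

\begin{Rem}
The periodicity of $\cC$ has not been used in this section so far. Conditions (D1) and (D2) therefore hold for components of the form $\bZ A_\infty$ as well.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{main1}]
We know from \eqref{dictionary} that $\cD(\cS,X)$ is invariant under translation by $qn$, and we have proved (D1) and (D2). By (D1), an arc is disjoint from its translate by $qn$, so the lengths of the arcs are bounded.

Suppose that (D3) fails. Then the maximal arcs tile $\bZ$. After replacing $\cS$ by a shift, we may assume that one of them ends at $-1$. Let $l_0,l_1,\dots$ be the heights of the maximal arcs tiling the negative integers, read from right to left, and put $L_j=l_0+\dots+l_{j-1}$. The arc of height $l_j$ starts at $-qL_{j+1}$, so \eqref{dictionary} gives
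\[
S_j:=\tau^{L_{j+1}}X(l_j)\in\cS .
\]
For $j\geq1$, put $M_j=\tau^{L_j}X(L_j)[-1]$. Apply Lemma \ref{triangles} with $Y=\tau^{L_{j+1}}X$ and $(l,r)=(l_j,L_j)$. After rotation, we obtain a triangle
\[
M_{j+1}\to M_j\to S_j\to M_{j+1}[1]
\]
whose second map is non-zero. With $\cU$ as in \eqref{perp}, we have $M_1\in\cU_s$ for some $s$. Repeated use of Lemma \ref{descent} gives $M_{s+1}\in\cU$, contradicting $\Hom(M_{s+1},S_{s+1})\neq0$.

Hence $\cD(\cS,X)$ is a $(w,n)$-diagram. The inequality follows from Lemma \ref{count}(ii) and \eqref{dictionary}.
\end{proof}

\section{Proving Theorem \ref{main2}}\label{sec:second}

In this section $k$ is an algebraically closed field. We realise the $(1,n)$-diagrams by Brauer graph algebras, and then obtain the general case by grading these algebras.

We need the following standard facts; see \cite{Roggenkamp,BR} and \cite[Sections 2 and 4]{Duffield}. Let $\Gamma$ be a finite connected plane graph that has no loops and is not a tree, and let $B$ be its Brauer graph algebra with all multiplicities equal to one. Then $B$ is symmetric, special biserial and representation-infinite. Its simple modules correspond to the edges of $\Gamma$. Its quiver has one arrow for each corner at a vertex of valency at least two. The relations are monomials, together with differences of the cycles around the two ends of an edge.

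For an edge $e$ with an end $p$, the projective module $P(e)$ has a uniserial quotient $V(e,p)$ obtained by going once around $p$. Its composition factors are the $\val(p)$ edges at $p$, in cyclic order starting from $e$. The modules $V(e,p)$ are pairwise non-isomorphic, and each is quasi-simple in a tube. If $p'$ is the other end of $e$, and $e'$ is the successor of $e$ at $p'$, then there is an exact sequence
\begin{equation}\label{green}
0\to V(e',p')\to P(e)\to V(e,p)\to0 .
\end{equation}

Now let $\cD$ be a $(1,n)$-diagram with $c$ arcs modulo $2n$. There are no gaps, so every integer is an endpoint or an outer point. Take a polygon with sides $e_x$, $x\in\bZ/2n\bZ$, and let corner $x$ lie between $e_x$ and $e_{x+1}$. For each arc $[u,v]$, in order of increasing height, fold the sides $e_u$ and $e_v$ together; they are adjacent once the smaller arcs have been treated. The result is a disc. The sides form a plane graph $\Gamma$, which consists of the boundary cycle, of length $2(n-c)\geq2$, and of trees growing into the disc.

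Let $p_x$ be the vertex at corner $x$. Orient the plane so that $e_x$ is the successor of $e_{x+1}$ at $p_x$. Let $B$ be the algebra of $\Gamma$, and put $V_x=V(e_x,p_x)$. By \eqref{green}, $V_x[1]\cong V_{x+1}$ in $\stmod B$. The $2n$ modules $V_x$ are distinct and $\tau=\Omega^2$, so each $V_x$ lies in a tube of rank $n$.

\begin{Prop}\label{ungraded}
The module $V_u(l)$ is simple if and only if $[u,u+2l-1]\in\cD$.
\end{Prop}
\begin{proof}
Let $\cD'$ be the diagram of the simple $B$-modules with respect to $V_0$. We must show that $\cD'=\cD$. Let $[x,y]\in\cD'$ have height $r$. Since $B$ is symmetric, $G$ fixes all objects. So the proof of Lemma \ref{degree} shows that the simple module $V_x(r)$ receives non-zero maps from $V_x$ and from $V_y$. Hence
\begin{equation}\label{which}
e_x=e_y,\quad\text{and $V_x(r)$ is the simple module of this edge.}
\end{equation}

We prove by induction on the height $l$ that each $I=[u,v]\in\cD$ belongs to $\cD'$. Every interior point of $I$ is an endpoint of a smaller arc of $\cD$, and these arcs lie in $\cD'$. By (D1) for $\cD'$, the two diagrams have the same arcs in the interior of $I$.

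An arc $J=[x,y]\subseteq I$ of $\cD$ gives the tree edge $e_J=e_x$, whose end further from the cycle is $p_J=p_x$. The other edges at $p_J$ come from the children of $J$. Call $J$ even or odd according to the parity of $x-u$. The children of $J$ have the opposite parity to $J$. The corners at $p_J$ are indexed by $x$ and by the right endpoints of the children. Consequently, the corners $u,u+2,\dots,v-1$ are exactly the corners at the vertices $p_J$ with $J$ even.

Let $\lambda$ denote composition length. The almost split sequence starting at $V_x(r)$ has a projective middle summand exactly when $V_x(r)[1]=V_{x+1}(r)$ is simple, that is, when $[x+1,x+2r]\in\cD'$. By \eqref{which}, that summand is then $P(e_{x+1})$. Adding up lengths over the meshes in the wing of $V_u(l)$, we get
\[
\lambda(V_u(l))=\sum_{i=0}^{l-1}\lambda(V_{u+2i})-\sum_{J\text{ odd}}\lambda(P(e_J)).
\]
The first sum is $\sum_{J\text{ even}}\val(p_J)^2$. By \eqref{green}, $\lambda(P(e))$ is the sum of the valencies of the ends of $e$. Since an even arc $J$ has $\val(p_J)-1$ children, the second sum is
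\[
\sum_{J\text{ odd}}\val(p_J)+\sum_{J\text{ even}}\val(p_J)(\val(p_J)-1).
\]
Therefore
\[
\lambda(V_u(l))=\sum_{J\text{ even}}\val(p_J)-\sum_{J\text{ odd}}\val(p_J)=1,
\]
because each $e_J$ with $J\neq I$ is counted once in each sum, while $e_I$ is counted only in the first. So $I\in\cD'$.

Finally, suppose that $[x,y]\in\cD'\setminus\cD$. By (D1) for $\cD'$, both $x$ and $y$ are outer points of $\cD$. The corresponding sides were not glued, so \eqref{which} forces $x\equiv y$ modulo $2n$. This is impossible, as $y-x$ is odd.
\end{proof}

For general $w$, give the corners of $\Gamma$ non-negative integer degrees whose sum at each vertex is $w-1$. Giving each arrow the degree of its corner defines a grading on $B$. An indecomposable projective module generated in degree $0$ then has its socle in degree $w-1$.

Let $\cT_B$ be the stable category of finite-dimensional graded $B$-modules, and let $\sh{1}$ be the functor that raises degrees by one. The usual symmetrising form of $B$ is supported in degree $w-1$. So $\cT_B$ has Serre duality with $\tau=\Omega^2\sh{1-w}$. Forgetting the grading preserves indecomposable modules and almost split sequences \cite{GG}.

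The next lemma is a graded version of Jin's result on the simple modules of a self-injective dg algebra \cite{Jin}.

\begin{Lem}\label{graded}
The set $\cS_B$ of all $S\sh{m}[-m]$, where $m\in\bZ$ and $S$ is a simple module concentrated in degree $0$, is a $w$-sms of $\cT_B$.
\end{Lem}
\begin{proof}
Each member has endomorphism ring $k$. Since $\cS_B$ is invariant under $\sh{1}[-1]$, conditions (1) and (2) follow if we show, for $0\leq i<w$ and simple modules $S,S'$ in degree $0$, that
\[
\Hom(S\sh{m}[i-m],S')=0\quad\text{unless }m=i=0.
\]
If $m\geq i$, then $\Omega^{m-i}S\sh{m}$ lives in degrees at least $m$, so a non-zero map forces $m=i=0$. If $m<i$, then $\Omega^{m-i}S\sh{m}$ is a quotient of an injective module whose socle lies in degrees at most $m$. It is therefore generated in degrees at most $m-w+1<0$, and has no non-zero map to $S'$.

For (3), call $m+j$ the total degree of $S\sh{m}[j]$. The objects of $\cS_B[i]$ are those of total degree $i$. Let $I$ and $P$ be the injective hull and the projective cover of $S\sh{m}$. Then
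\[
(I/\operatorname{soc}I)[j-1]\cong S\sh{m}[j]\cong(\operatorname{rad}P)[j+1].
\]
So an object of total degree $s$ is an iterated extension of objects with total degrees in $[s-w,s-1]$, and also of objects with total degrees in $[s+1,s+w]$. By induction in both directions, the extension closure of $\cS_B\cup\dots\cup\cS_B[w-1]$ contains all graded simple modules. Hence it is $\cT_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $w=1$ is Proposition \ref{ungraded}. Let $\cD$ be a $(w,n)$-diagram with $c$ arcs modulo $qn$. List its outer points in increasing order as $(o_i)_{i\in\bZ}$. Shifting a $w$-sms translates its diagram, so we may assume that $o_0=0$.

Mark the endpoints of all arcs, and also the points $o_i$ with $i\equiv0,1$ modulo $q$. By Lemma \ref{count}(i), the marked set is invariant under translation by $qn$, and has $2c+2(n-c)=2n$ points in each period. List it in increasing order as $(z_x)_{x\in\bZ}$, with $z_0=0$, so that $z_{x+2n}=z_x+qn$. An arc of height $l$ contains $2l$ marked points by (D2). Thus
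\[
\cD_1=\{[x,y]\mid[z_x,z_y]\in\cD\}
\]
is a $(1,n)$-diagram, and corresponding arcs have the same height. Let $\Gamma$, $B$ and $V_x$ be constructed from $\cD_1$.

Give corner $x$ the degree $\delta_x=z_{x+1}-z_x-1$. At a vertex off the cycle, these degrees add up to the number of gaps of the corresponding arc of $\cD$, which is $w-1$. At a vertex on the cycle, they add up to the number of unmarked outer points between two consecutive marked ones, which is $0$ or $w-1$. Such a vertex has one more corner, outside the disc, and we give it degree $w-1$ or $0$ accordingly. Lemma \ref{graded} now provides the $w$-sms $\cS_B$ of $\cT_B$.

Grade $V_x$ so that its top is in degree $0$. The graded form of \eqref{green} gives $V_{x+1}\cong V_x\sh{\delta_x}[1]$, and hence
\begin{equation}\label{shift}
V_x\cong V_0\sh{z_x-x}[x].
\end{equation}
For $x=2n$ this says that $V_0\cong V_0\sh{n(w-1)}[2n]\cong\tau^{-n}V_0$. Since forgetting the grading preserves almost split sequences, the component of $V_0$ in $\cT_B$ is a tube of rank $n$, mapping isomorphically onto its component in $\stmod B$. If $V_x(l)$ is simple, then it lies in degree $0$, because it receives a non-zero map from $V_x$ in $\cT_B$.

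Given $u,m\in\bZ$, put $x=u+m$. By \eqref{shift}, an isomorphism $V_0(l)[u]\cong S\sh{m}[-m]$ is equivalent to an isomorphism $V_x(l)\cong S\sh{z_x-u}$. So $V_0(l)[u]\in\cS_B$ if and only if $u=z_x$ for some $x$ such that $V_x(l)$ is simple. By Proposition \ref{ungraded}, this happens exactly when $\cD$ has an arc of height $l$ starting at $u$. Therefore $\cD(\cS_B,V_0)=\cD$.
\end{proof}

\begin{Rem}\label{one-algebra}
For $w=1$ and fixed $n$, one algebra suffices. Attach $c$ pendant edges to the cycle of $\Gamma$ outside the disc; this does not affect the proof of Proposition \ref{ungraded}. The resulting graph is bipartite, with $2n$ vertices of multiplicity one, $2n$ edges, and two faces of perimeter $2n$. These data determine the derived equivalence class of a non-local Brauer graph algebra \cite{OZ}, and hence its stable category \cite{Rickard}. So every $(1,n)$-diagram is realised by some sms and some tube of one fixed symmetric algebra.
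\end{Rem}

\end{document}
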